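\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vr}{\varrho}
\newcommand{\vrt}{\tilde{\varrho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{choice}[theorem]{Choice}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
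\numberwithin{equation}{section}

\begin{document}

\title[A short proof of exponential mixing for pilot-wave dynamics]
{A short proof of exponential mixing for pilot-wave dynamics with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Oza proved that a walking droplet, driven by white noise, its own wave field and a singular repulsive force, mixes exponentially fast in a weighted Wasserstein distance. We give a short proof of their theorem. Besides the Lyapunov bound, it uses a single Girsanov inequality, applied to pairs of paths that differ by a deterministic function and coincide from time one on. It needs no Malliavin calculus, no support theorem and no auxiliary Langevin system. The same argument gives exponential convergence to equilibrium without their steepness condition on the singularity, and hence for the planar Coulomb potential of any strength.
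\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of the following equation with memory in $\rbb^d$:
\begin{equation}\label{eqn:original}
\begin{aligned}
\d x(t)&=v(t)\,\d t,\\
\d v(t)&=\Big[-v(t)-\nabla (U+G)(x(t))+\int_{-\infty}^t H(x(t)-x(s))K(t-s)\,\d s\Big]\d t+\d W(t).
\end{aligned}
\end{equation}
The potential $U$ is smooth and confining, while $G$ is repulsive and blows up at the origin. The force $H$ grows at most polynomially, the kernel $K$ decays exponentially, and $W$ is a standard Brownian motion. As in \cite{NO}, the mass and the noise strength are set to one.

\subsection{Physical background}

A droplet bouncing on a vibrating bath can be propelled by the waves left by its earlier impacts; see the review \cite{BO}. Averaging over the bounces leads to the trajectory equation of Oza, Rosales and Bush \cite{ORB}, of which \eqref{eqn:original} is a randomly forced version. Typical choices are $H(x)=\mathrm{J}_1(|x|)x/|x|$ and $K(t)=e^{-t}$, with $G$ a Coulomb or Lennard-Jones potential.

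When $K=0$, \eqref{eqn:original} is a singular Langevin equation. Its geometric ergodicity was proved in \cite{HerM,LM}; see \cite{MNR} for a recent treatment with other kinds of noise. With memory, Nguyen and Oza first obtained unique ergodicity for $G=0$ \cite{NO1}, and then exponential mixing for singular $G$ \cite{NO}. Our purpose is to prove the latter result more simply.

\subsection{Overview of the main results}

The solution becomes a Markov process once its history $\eta(t;s)=x(t-s)$ is added to the state. Informally, the result reads as follows.

\begin{theorem}[Nguyen--Oza \cite{NO}]
Under the assumptions of Section~\ref{sec:assumptions}, the process $(x,v,\eta)$ has exactly one invariant probability measure. The weighted Wasserstein distance between the laws of two solutions at time $t$ is at most $Ce^{-ct}$ times its initial value.
\end{theorem}

The precise statement is Theorem~\ref{thm:main}. The proof in \cite{NO}, the only earlier one we know of, checks the three hypotheses of the weak Harris theorem \cite{HMS}: a Lyapunov bound, contraction for nearby states, and smallness of sublevel sets. Contraction is derived from the linearized flow, Malliavin integration by parts and Kantorovich duality. Smallness needs a second set of tools: a Langevin system without memory, exponential moments of its running supremum, Novikov's condition, the support theorem, and a piecewise control that steers the history to zero by holding the particle next to the singularity.

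We replace both arguments by one inequality, Lemma~\ref{lem:coupling}. We write down two paths explicitly, and read off from \eqref{eqn:original} the extra forces that would produce them. For nearby states and for states in a sublevel set, respectively, the paths are
\[
x(t)\ \text{ and }\ x(t)+h(t),\qquad\qquad
\varphi_1(t)+\int_0^tW(s)\,\d s\ \text{ and }\ \varphi_2(t)+\int_0^tW(s)\,\d s.
\]
Here $h,\varphi_1,\varphi_2$ are deterministic, with $h=0$ and $\varphi_1=\varphi_2$ from time one on. The two histories then approach each other simply because $K$ decays, so neither has to be steered anywhere. The paths are stopped before they come near the singularity. Thus Girsanov's theorem is used only for bounded drifts, and neither the flow nor the semigroup is differentiated. The argument also shows that convergence to equilibrium does not need the steepness condition of \cite{NO}, as the simulations there had suggested (Theorem~\ref{thm:weak}).

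The ideas have the following sources. The Lyapunov function is that of \cite{NO}, which builds on \cite{LM,MSH}. The use of its dissipation to absorb $|\nabla^2G|^2$ is also from \cite{NO}. Couplings by change of measure with a deterministic difference were used for kinetic equations by Guillin and Wang \cite{GW} and, with delay, by Bao, Wang and Yuan \cite{BWY1}; see \cite{BWY2} for couplings by change of measure with infinite memory. Lemma~\ref{lem:coupling} is a stopped, two-sided form of the generalized coupling argument of Butkovsky, Kulik and Scheutzow \cite{BKS}. Comparing one future under two pasts, as in Theorem~\ref{thm:weak}, goes back to \cite{BM,EMS}. The weighted path metric comes from \cite{HM}, and the last step of the proof is the argument of \cite[Theorem 4.8]{HMS}. We prove everything we need from these papers, including that last step.

\subsection{Organization of the paper}

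Section~\ref{sec:results} contains the hypotheses and the statements. The bounds involving the Lyapunov function are in Section~\ref{sec:moment}, and the coupling argument is in Section~\ref{sec:ergodicity}. The appendix, which the proofs do not use, explains our reading of one hypothesis.

\section{Main results}\label{sec:results}

\subsection{Functional setting}

Let $\Ocal=\rbb^d\setminus\{0\}$ if $d\ge2$, and $\Ocal=(0,\infty)$ if $d=1$. With $p$ as in Choice~\ref{choice:p} below, put
\[
\Ccal=L^p\big([0,\infty),K(s)\,\d s;\rbb^d\big),\qquad \Xcal=\Ocal\times\rbb^d\times\Ccal .
\]
The phase space $\Xcal$ is a connected open subset of the separable Banach space $\B=\rbb^d\times\rbb^d\times\Ccal$, with norm $\|X\|=|x|+|v|+\|\eta\|_p$ for $X=(x,v,\eta)$.

The \emph{lift} of a $C^1$ path $x$ with past $\eta_0\in\Ccal$ is the continuous $\B$-valued path $(x(t),\dot x(t),\eta(t))$, where
\[
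\eta(t;s)=x(t-s)\quad(s\le t),\qquad \eta(t;s)=\eta_0(s-t)\quad(s>t).
\]
This $\eta$ is the solution of the transport equation $\partial_t\eta=-\partial_s\eta$, $\eta(t;0)=x(t)$, used in \cite{NO}. The lift is linear in $(x,\eta_0)$. A solution of \eqref{eqn:original} is a lift $X(t)=(x(t),v(t),\eta(t))$ with values in $\Xcal$ such that
\begin{equation}\label{eqn:main}
\d v=b(X)\,\d t+\d W,
\end{equation}
where
\[
b(X)=-v-\nabla U(x)-\nabla G(x)+F(X),\qquad F(X)=\int_0^\infty H(x-\eta(s))K(s)\,\d s.
\]
The sign of $F$ does not matter, since the hypotheses are unchanged under $H\mapsto-H$. We write $c,C$ for positive constants that may change from line to line. Unless stated otherwise, they depend only on the coefficients and on Choices~\ref{choice:p} and~\ref{choice:kappa}.

\subsection{Main assumptions and well-posedness}\label{sec:assumptions}

The hypotheses are those of \cite{NO}, where $p,q,\beta$ are called $p_2,q_0,\beta_1$.

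\begin{assumption}\label{cond:K}
$K\in C^1([0,\infty);\rbb^+)$, and $K'\le-\delta K$ for some $\delta>0$.
\end{assumption}

\begin{assumption}\label{cond:H}
$H\in C^1(\rbb^d;\rbb^d)$, and $|H(x)|+|\nabla H(x)|\le C(1+|x|^{p_1})$ for some $p_1\ge0$.
\end{assumption}

\begin{assumption}\label{cond:U}
$U\in C^\infty(\rbb^d;[1,\infty))$. For some $a_1>0$ and some $q\ge2$ with $q>\max\{2p_1,p_1+1\}$,
\[
U(x)\ge c|x|^q-1,\quad \la x,\nabla U(x)\ra\ge a_1|x|^q-C,\quad |\nabla^kU(x)|\le C(1+|x|^{q-k})\quad(k=0,1,2).
\]
\end{assumption}

\begin{assumption}\label{cond:G}
1. $G\in C^\infty(\rbb^d\setminus\{0\};\rbb)$ and $G(x)\to\infty$ as $x\to0$. For some $\beta\ge1$,
\[
|G|\le C(1+|x|+|x|^{-\beta}),\quad |\nabla G|\le C(1+|x|^{-\beta}),\quad |\nabla^2G|\le C(1+|x|^{-\beta-1}).
\]

2. For some $a_4>0$ and $\beta_2\in[0,\beta)$,
\begin{equation}\label{cond:G2}
\big|\nabla G(x)+a_4|x|^{-\beta-1}x\big|\le C(1+|x|^{-\beta_2}).
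\end{equation}

3. The singularity is steep, in the sense that
\begin{equation}\label{cond:G3}
|\nabla^2G(x)|^2\le C\big(1+|x|^{-\beta}e^{G(x)}\big).
\end{equation}
\end{assumption}

\begin{remark}
For $G=-\alpha\log|x|$, parts 1 and 2 hold for all $\alpha>0$, and part 3 means $\alpha\ge3$. In \cite{NO} the constant $a_4$ is called nonnegative, but it is taken to be positive in the proof of Lemma 3.1 there. The theorem is false if $a_4=0$ is allowed; see Appendix~\ref{sec:appendix}.
\end{remark}

\begin{choice}\label{choice:p}
The exponent $p$ satisfies $\max\{2p_1,p_1+1\}<p<q$.
\end{choice}

For any lift we have $\|\eta(t)\|_p^p=\int_0^t|x(s)|^pK(t-s)\,\d s+\int_0^\infty|\eta_0(s)|^pK(t+s)\,\d s$. Since $K'$ has one sign, Tonelli's theorem shows that this is absolutely continuous in $t$ and may be differentiated under the integrals. Hence
\begin{equation}\label{ineq:eta}
\tfrac{\d}{\d t}\|\eta(t)\|_p^p\le K(0)|x(t)|^p-\delta\|\eta(t)\|_p^p .
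\end{equation}
Put $\lambda=\delta/p$. Integrating \eqref{ineq:eta} gives
\begin{equation}\label{ineq:fading}
\|\eta(t)\|_p\le C\Big(\|\eta_0\|_p+\sup_{[0,t]}|x|\Big)\times
\begin{cases}1&\text{in general},\\ e^{-\lambda t}&\text{if $x=0$ on $[1,\infty)$}.\end{cases}
\end{equation}

Since $K$ is integrable and $p>p_1+1$, H\"older's inequality gives
\begin{equation}\label{ineq:F}
\begin{aligned}
|F(X)|&\le C(1+|x|+\|\eta\|_p)^{p_1},\\
|F(X)-F(Y)|&\le C(1+\|X\|+\|Y\|)^{p_1}\|X-Y\|.
\end{aligned}
\end{equation}
Thus $b$ is bounded and Lipschitz on each of the sets
\[
A_R=\{X\in\Xcal:\|X\|+|x|^{-1}\le R\}.
\]
The noise is additive, so for every continuous path $W$ Picard iteration yields a unique maximal solution. It depends continuously on the initial state, and it is global unless it leaves every $A_R$ in bounded time. Lemma~\ref{lem:moment} shows that it is almost surely global. Therefore \eqref{eqn:main} defines a Feller Markov semigroup $P_t$ on $\Xcal$. We write $P_t(X,\cdot)$ for the transition probabilities, and $P_t\nu$ for the law at time $t$ when the initial law is $\nu$.

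\subsection{Geometric ergodicity}

Let $w(x)=\kappa x-x/|x|$, and set
\[
\Psi(X)=U(x)+G(x)+\tfrac12|v|^2+\la v,w(x)\ra+\|\eta\|_p^p,\qquad V=e^{\Psi}.
\]

\begin{choice}\label{choice:kappa}
The constant $\kappa\in(0,\min\{\frac12,a_1\})$ is small enough that $U+\frac12|v|^2+\la v,w\ra\ge c(U+|v|^2)$.
\end{choice}

Every $\kappa$ allowed in \cite{NO} has these properties. Define the metric
\begin{equation}\label{form:rho}
\vr(X,Y)=\inf_\gamma\int_0^1V(\gamma(s))^{1/2}\|\gamma'(s)\|\,\d s,
\end{equation}
where $\gamma$ runs over the $C^1$ paths in $\Xcal$ from $X$ to $Y$. As $V$ is continuous and $\inf V>0$ (see \eqref{ineq:Psi}), $\vr$ induces the norm topology and $\vr(X,Y)\ge c\|X-Y\|$. For $N>0$ let
\[
\vr_N=N\vr\wedge1,\qquad \vrt_N(X,Y)=\sqrt{\vr_N(X,Y)\,\big(1+V(X)+V(Y)\big)}.
\]

For a lower semicontinuous cost $D\ge0$ on a Polish space, $\W_D(\nu_1,\nu_2)\in[0,\infty]$ is the infimum of $\int D\,\d\pi$ over the couplings $\pi$ of $\nu_1$ and $\nu_2$. It satisfies the triangle inequality when $D$ does. We use two further textbook facts.
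\begin{enumerate}
\item[(W1)] For a Markov kernel $P$ and any coupling $\pi$ of $\nu_1$ and $\nu_2$, one has $\W_D(P\nu_1,P\nu_2)\le\int\W_D(P(X,\cdot),P(Y,\cdot))\,\d\pi$ \cite[Theorem 4.8]{V}.
\item[(W2)] If $D$ is a bounded, complete and separable metric, then $\W_D$ is a complete metric for weak convergence \cite[Theorems 6.9 and 6.18]{V}.
\end{enumerate}

The next two statements are Theorem 2.12 and Corollary 2.13 of \cite{NO}, where $N$ is taken large.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{cond:K}--\ref{cond:G}, $P_t$ has exactly one invariant probability measure $\nu$. For every $N>0$ there are $c,C>0$ such that
\begin{equation}\label{ineq:main}
\W_{\vrt_N}(P_t\nu_1,P_t\nu_2)\le Ce^{-ct}\,\W_{\vrt_N}(\nu_1,\nu_2)
\end{equation}
for all $t\ge0$ and all probability measures $\nu_1,\nu_2$ on $\Xcal$.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $N>0$ there are $c,C>0$ such that
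\begin{equation}\label{ineq:convergence}
\W_{\vrt_N}(P_t(X,\cdot),\nu)\le Ce^{-ct}V(X)^{1/2},\qquad t\ge0,\ X\in\Xcal.
\end{equation}
The same bound holds for $|P_tf(X)-\int f\,\d\nu|$ whenever $|f(Y)-f(Y')|\le\vrt_N(Y,Y')$ for all $Y,Y'$.
\end{corollary}

Without steepness we do not claim \eqref{ineq:main}, but the proof still gives the following.

\begin{theorem}\label{thm:weak}
Suppose that Assumptions \ref{cond:K}--\ref{cond:G} hold, except possibly \eqref{cond:G3}. Then $P_t$ has exactly one invariant probability measure $\nu$, and Corollary~\ref{cor:main} holds. Moreover, the law of $(x(t),v(t))$ is within $Ce^{-ct}V(X(0))^{1/2}$ of the $(x,v)$-marginal of $\nu$ in total variation.
\end{theorem}

\section{Moment estimates}\label{sec:moment}

Since $G\ge-C(1+|x|)$ and $p,q>1$, Choice~\ref{choice:kappa} gives
\begin{equation}\label{ineq:Psi}
\Psi(X)\ge G^+(x)+\|X\|-C.
\end{equation}
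So $\inf V>0$, and each sublevel set of $V$ lies in some $A_R$ and is closed in $\B$. Conversely, $V$ is bounded on each $A_R$. We write
\[
g(X)=1+|x|^{-\beta}.
\]
The first lemma is deterministic, and it is the only place where \eqref{cond:G3} is used.

\begin{lemma}\label{lem:local}
There is $c_0>0$ such that, if $X\in\Xcal$, $Y\in\B$ and $\|X-Y\|\le c_0V(X)^{-1/3}$, then $Y\in\Xcal$ and
\[
\vr(X,Y)\le CV(X)^{1/2}\|X-Y\|,\qquad |b(X)-b(Y)|^2\le Cg(X)V(X)\|X-Y\|^2 .
\]
\end{lemma}

\begin{proof}
We first show that $g^3\le Ce^{G^+}$. Integrate \eqref{cond:G2} along rays, for $|x|\le1$. If $\beta>1$, we get $G\ge c|x|^{1-\beta}-C$, which suffices. If $\beta=1$, we get $G=-a_4\log|x|+O(1)$, and we need $a_4\ge3$. Now \eqref{cond:G3} gives $|\nabla^2G|\le C|x|^{-(a_4+1)/2}$. For $a_4<3$ this would integrate to $|\nabla G|=o(1/|x|)$ as $x\to0$, contradicting \eqref{cond:G2}.

By \eqref{ineq:Psi}, the quantity $\Theta=(1+\|X\|)^qg(X)$ therefore satisfies $\Theta^3\le CV(X)$. Choose $c_0$ so that $c_0V(X)^{-1/3}\le1/(2\Theta)$ for all $X$. Since $1/\Theta\le\min\{1,|x|\}$, the ball of radius $1/(2\Theta)$ about $X$ lies in $\Xcal$, and both $g$ and $1+\|\cdot\|$ vary by at most a constant factor on it. By the bounds on the derivatives of $U$ and $G$, by $|\nabla w|\le Cg$, and by \eqref{ineq:F}, the Lipschitz constants of $\Psi$ and $b$ on this ball are at most $C\Theta$ and $Cg(X)\Theta$, respectively. In particular $V\le CV(X)$ on the ball, and the straight segment gives the first bound. The second follows from $g^2\Theta^2\le g\Theta^3\le CgV$.
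\end{proof}

\begin{lemma}\label{lem:moment}
The solution $X(t)$ starting from $X\in\Xcal$ is almost surely global. Let $\tau_R=\inf\{t:V(X(t))\ge R\}$. There are $C_0,C>0$ such that, for all $X\in\Xcal$, $t\ge0$ and $R>0$,
\begin{gather}
\P(\tau_R\le t)\le\big(V(X)+C_0t\big)/R,\label{ineq:exit}\\
P_tV(X)\le e^{-t}V(X)+C_0,\label{ineq:Lyapunov}\\
\int_0^\infty e^{-2\lambda s}P_s(gV)(X)\,\d s\le CV(X).\label{ineq:occupation}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ineq:eta} and the finite-dimensional It\^o formula, $\d V\le V\Gamma\,\d t+V\la v+w,\d W\ra$ along the solution, where
\[
\Gamma=\tfrac d2-\tfrac12|v|^2+\tfrac12|w|^2+\la v,\nabla w\,v\ra-\la w,\nabla U+\nabla G\ra+\la v+w,F\ra+K(0)|x|^p-\delta\|\eta\|_p^p .
\]
Here the friction term $-\la v+w,v\ra$ and the It\^o correction $\frac12|v+w|^2$ have combined into $\frac12(|w|^2-|v|^2)$. Convexity of $|x|$, Assumption~\ref{cond:U}, \eqref{cond:G2} and \eqref{ineq:F} give, in turn,
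\begin{align*}
\la v,\nabla w\,v\ra&\le\kappa|v|^2,\\
\tfrac12|w|^2-\la w,\nabla U\ra&\le\tfrac12\kappa^2|x|^2-\kappa a_1|x|^q+C(1+|x|^{q-1}),\\
-\la w,\nabla G\ra=(1-\kappa|x|)\la x/|x|,\nabla G\ra&\le-\tfrac12a_4|x|^{-\beta}+C(1+|x|),\\
\la v+w,F\ra&\le\eps(|v|^2+|x|^2)+C_\eps\big(1+|x|^{2p_1}+\|\eta\|_p^{2p_1}\big),
\end{align*}
for any $\eps>0$. Recall that $\kappa<\min\{\frac12,a_1\}$, $q\ge2$ and $2p_1<p<q$. Taking $\eps$ small, we get
\[
\Gamma\le C-c\big(|v|^2+|x|^q+|x|^{-\beta}+\|\eta\|_p^p\big).
\]
Thus $\Gamma\le-1-cg$ outside some $A_R$. Since $V$ and $g$ are bounded on $A_R$, we have $V\Gamma\le C_0-V-cgV$ everywhere. For $\mu\le1$ it follows that
\[
\E\Big[e^{\mu(t\wedge\tau_R)}V(X(t\wedge\tau_R))+c\int_0^{t\wedge\tau_R}e^{\mu s}(gV)(X(s))\,\d s\Big]\le V(X)+C_0\int_0^te^{\mu s}\,\d s .
\]
The case $\mu=0$ gives \eqref{ineq:exit}, and hence global existence. By Fatou's lemma, the cases $\mu=1$ and $\mu=-2\lambda$ give \eqref{ineq:Lyapunov} and \eqref{ineq:occupation}.
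\end{proof}

\section{Geometric ergodicity}\label{sec:ergodicity}

We prove the coupling inequality in Section~\ref{sec:coupling}, apply it twice in Section~\ref{sec:contraction}, and conclude in Section~\ref{sec:proof}. Throughout, we abbreviate
\[
\W^t_D(X,Y)=\W_D\big(P_t(X,\cdot),P_t(Y,\cdot)\big).
\]

\subsection{A coupling inequality}\label{sec:coupling}

Fix $T\ge0$ and a stopping time $\tau\le T$, and let $E=\{\tau=T\}$. We call the lift $Z$ of an adapted $C^1$ process $z$ a \emph{controlled path from $X$} if $Z(0)=X$ and, on $[0,\tau]$,
\[
Z\in\Xcal\qquad\text{and}\qquad \d\dot z=\big(b(Z)+u\big)\,\d t+\d W,
\]
where the control $u$ is progressively measurable and bounded by a constant.

\begin{lemma}\label{lem:coupling}
Let $Z_1,Z_2$ be controlled paths from $X_1,X_2$, and let $I=\E\int_0^\tau(|u_1|^2+|u_2|^2)\,\d t$. There is a random variable $\Lambda\ge0$ with $\E\Lambda\le2\sqrt I+I$ such that, for every cost $D\le1$,
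\begin{equation}\label{ineq:coupling}
\W^T_D(X_1,X_2)\le1-\E\Big[\one_E\,e^{-\Lambda}\big(1-D(Z_1(T),Z_2(T))\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Set $u_i=0$ after $\tau$, and let
\[
L_i=\int_0^T\la u_i,\d W\ra+\frac12\int_0^T|u_i|^2\,\d t,\qquad \Lambda=|L_1|+|L_2|.
\]
The bound on $\E\Lambda$ follows from It\^o's isometry. By Girsanov's theorem, $W+\int_0^\cdot u_i\,\d t$ is a Brownian motion on $[0,T]$ under the probability measure $e^{-L_i}\P$. By pathwise uniqueness, the solution from $X_i$ that it drives equals $Z_i$ on $[0,\tau]$. Hence $P_T(X_i,A)\ge\E[\one_Ee^{-L_i}\one_A(Z_i(T))]$ for Borel sets $A$. So the measure
\[
\pi(\,\cdot\,)=\E\big[\one_E\,e^{-\Lambda}\,\one\{(Z_1(T),Z_2(T))\in\cdot\,\}\big]
\]
has marginals $\pi_i\le P_T(X_i,\cdot)$. If its mass $|\pi|$ is less than one, add to it the product of the two measures $P_T(X_i,\cdot)-\pi_i$, divided by $1-|\pi|$. The result is a coupling of cost at most $\int D\,\d\pi+1-|\pi|$, which is \eqref{ineq:coupling}.
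\end{proof}

\subsection{Contraction and small sets}\label{sec:contraction}

\begin{proposition}\label{prop:main}
1. There is $C_1>0$ such that, for all $N>0$, $T\ge0$ and $X,Y\in\Xcal$,
\[
\W^T_{\vr_N}(X,Y)\le C_1\big(N^{-1}+e^{-\lambda T}\big)\,N\vr(X,Y).
\]

2. Let $N,R>0$. For every sufficiently large $T$ there is $\theta\in(0,\frac12]$ such that
\[
\W^T_{\vr_N}(X_1,X_2)\le1-\theta\qquad\text{whenever }V(X_1),V(X_2)\le R.
\]
\end{proposition}

\begin{proof}
1. Fix $X$, $T$ and $N$, and suppose first that $Y-X=(\xi_x,\xi_v,\xi_\eta)$ has small norm $\eps$. Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and put
\begin{equation}\label{form:h}
h(t)=\chi(t)(\xi_x+t\xi_v).
\end{equation}
Let $\Delta$ be the lift of $h$ with past $\xi_\eta$. Then $\Delta(0)=Y-X$, and \eqref{ineq:fading} gives
\[
\|\Delta(t)\|+|\ddot h(t)|\le C\eps e^{-\lambda t}.
\]
Let $Z_1$ be the solution from $X$, let $Z_2=Z_1+\Delta$, and let $\tau=T\wedge\inf\{t:V(Z_1(t))\ge\eps^{-2}\}$. For small $\eps$ we have $\|\Delta\|\le c_0\eps^{2/3}\le c_0V(Z_1)^{-1/3}$ on $[0,\tau]$, so Lemma~\ref{lem:local} applies there. Hence $Z_1,Z_2$ are controlled paths from $X,Y$, with
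\[
u_1=0,\qquad u_2=\ddot h+b(Z_1)-b(Z_2),\qquad |u_2(t)|^2\le C\eps^2e^{-2\lambda t}(gV)(Z_1(t)).
\]
The control $u_2$ is bounded because $Z_1$ stays in a sublevel set of $V$. Lemmas~\ref{lem:local} and~\ref{lem:moment} now give
\begin{gather*}
\P(E^c)\le\eps^2\big(V(X)+C_0T\big),\qquad I\le C\eps^2V(X),\\
\E\big[\one_E\,\vr(Z_1(T),Z_2(T))\big]\le C\eps e^{-\lambda T}\big(P_TV(X)\big)^{1/2}\le C\eps e^{-\lambda T}V(X)^{1/2}.
\end{gather*}
The three factors in the expectation in \eqref{ineq:coupling} lie in $[0,1]$, and $1-e^{-\Lambda}\le\Lambda$. Therefore
\begin{align*}
\W^T_{\vr_N}(X,Y)&\le\P(E^c)+\E\Lambda+N\,\E\big[\one_E\,\vr(Z_1(T),Z_2(T))\big]\\
&\le C_1\big(1+Ne^{-\lambda T}\big)V(X)^{1/2}\eps+O(\eps^2)\qquad\text{as }Y\to X,
\end{align*}
with $C_1$ independent of $X$, $T$ and $N$.

Now let $Y$ be arbitrary, let $\gamma$ be a $C^1$ path from $X$ to $Y$, and put $f(s)=\W^T_{\vr_N}(X,\gamma(s))$. By the triangle inequality and the last estimate, at every $s$,
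\[
\limsup_{s'\to s}\frac{|f(s')-f(s)|}{|s'-s|}\le C_1\big(1+Ne^{-\lambda T}\big)V(\gamma(s))^{1/2}\|\gamma'(s)\|.
\]
The right-hand side is continuous and $f(0)=0$, so its integral over $[0,1]$ bounds $f(1)$. Taking the infimum over $\gamma$ proves part 1.

2. In this part, constants may depend on $R$, but not on $T\ge1$ or on $X_i=(x_i,v_i,\eta_i)$. Let $e_1=(1,0,\dots,0)$. There are smooth curves $\varphi_i:[0,\infty)\to\Ocal$ and a constant $r>0$ with
\[
(\varphi_i,\dot\varphi_i)(0)=(x_i,v_i),\quad \varphi_i=e_1\text{ on }[1,\infty),\quad |\varphi_i|\ge2r,\quad |\varphi_i|+|\dot\varphi_i|+|\ddot\varphi_i|\le C.
\]
Indeed, for a single $(x,v)$ such a curve exists because $\Ocal$ is open and connected. Adding \eqref{form:h} to it serves a neighborhood of $(x,v)$. Finitely many neighborhoods suffice, since $\{V\le R\}$ projects into a compact subset of $\Ocal\times\rbb^d$.

Let $Z_i$ be the lift of $z_i$ with past $\eta_i$, where
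\[
z_i(t)=\varphi_i(t)+\int_0^tW(s)\,\d s,\qquad\text{and let}\qquad \tau=T\wedge\inf\{t:|W(t)|\ge r/T\}.
\]
Then $m=\P(E)$ is positive and does not depend on $X_1,X_2$. On $[0,\tau]$, both $|z_i-\varphi_i|$ and $|\dot z_i-\dot\varphi_i|$ are at most $r$. By \eqref{ineq:fading}, $Z_i$ therefore stays in a set $A_{R'}$ with $R'$ independent of $T$. So $Z_i$ is a controlled path from $X_i$, with $u_i=\ddot\varphi_i-b(Z_i)$, and $I\le CT$.

Since $z_1=z_2$ on $[1,\infty)$, the states $Z_1(T)$ and $Z_2(T)$ differ only in their histories. By \eqref{ineq:fading} they differ by at most $Ce^{-\lambda T}$. On $E$ the segment between them lies in $A_{R'}$, where $V$ is bounded. Thus, on $E$ and for large $T$,
\[
\vr_N(Z_1(T),Z_2(T))\le CNe^{-\lambda T}\le\tfrac12 .
\]
By \eqref{ineq:coupling} and Jensen's inequality,
\[
1-\W^T_{\vr_N}(X_1,X_2)\ge\tfrac12\E\big[\one_Ee^{-\Lambda}\big]\ge\tfrac m2e^{-\E\Lambda/m}\ge\tfrac m2e^{-CT/m}=:\theta.\qedhere
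\]
\end{proof}

\subsection{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Changing $N$ changes $\vrt_N$ by a bounded factor, so we may take $N=4C_1$. Let $R=8C_0$. Choose $T\ge\log4$ so large that $C_1e^{-\lambda T}\le\frac14$ and part 2 of Proposition~\ref{prop:main} applies. Write $S=V(X)+V(Y)$. By part 1, $\W^T_{\vr_N}\le\frac12\vr_N$ wherever $\vr_N<1$. Together with part 2, this gives
\[
\W^T_{\vr_N}\le\vr_N\ \text{ everywhere},\qquad \W^T_{\vr_N}\le(1-\theta)\vr_N\ \text{ where }S\le R.
\]
Put $a=\theta/(2C_0)$ and $D=\sqrt{\vr_N(1+aS)}$, which is comparable to $\vrt_N$. The Cauchy--Schwarz inequality and \eqref{ineq:Lyapunov} give
\[
(\W^t_D)^2\le\W^t_{\vr_N}\cdot\big(1+\theta+ae^{-t}S\big),\qquad t\ge0.
\]
By part 1, the right-hand side is at most $CD^2$ for every $t$. Now take $t=T$. If $S\le R$, it is at most $(1-\theta^2)D^2$. If $S>R$, then $aS>4\theta$, and it is at most
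\[
\frac{1+\theta+aS/4}{1+aS}\,D^2\le\frac{1+2\theta}{1+4\theta}\,D^2 .
\]
By (W1), $P_T$ therefore contracts $\W_D$ by a fixed factor less than one, and every $P_t$ expands it by at most a constant factor. Writing $t=nT+s$ with $0\le s<T$ proves \eqref{ineq:main}.

It remains to find $\nu$. By \eqref{ineq:main} and \eqref{ineq:Lyapunov}, for all $s,t\ge0$,
\[
\W_{\vrt_N}\big(P_t(X,\cdot),P_{t+s}(Y,\cdot)\big)\le Ce^{-ct}\big(1+V(X)+V(Y)+C_0\big)^{1/2}.
\]
Since $\vrt_N(X,Y)\ge c(\|X-Y\|\wedge1)$, (W2) shows that $P_t(X,\cdot)$ converges weakly on $\B$ to a probability measure $\nu$ that does not depend on $X$. Extended by $+\infty$ outside $\Xcal$, the function $V$ is lower semicontinuous, so $\int V\,\d\nu\le C_0$ by \eqref{ineq:Lyapunov}. Thus $\nu$ is carried by the open set $\Xcal$, and $P_tf\to\int f\,\d\nu$ pointwise for every $f\in C_b(\Xcal)$. Applying this to $P_sf$ shows that $\nu$ is invariant. Integrating it against any invariant probability measure shows that this measure is $\nu$.
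\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply \eqref{ineq:main} to the point mass at $X$ and to $\nu$, whose distance is at most $(1+V(X)+C_0)^{1/2}$. For the second assertion, integrate $f(Y)-f(Y')$ against couplings of $P_t(X,\cdot)$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Define $\vr^0$ by \eqref{form:rho}, allowing only paths along which $(x,v)$ is constant, with $\inf\emptyset=\infty$. Form $\vr^0_N$ and $\vrt^0_N$ from it as before. The metric $\vr_N^0$ is continuous on the closed set of pairs with equal $(x,v)$, and equals $1$ elsewhere. So it is lower semicontinuous. We check that the proofs above hold with $\vr^0$ in place of $\vr$.

Lemma~\ref{lem:local} holds for pairs with equal $(x,v)$. For such pairs only the terms $\|\eta\|_p^p$ of $\Psi$ and $F$ of $b$ vary. We may thus take $\Theta=(1+\|X\|)^q$, and $\Theta^3\le CV$ follows from \eqref{ineq:Psi} alone. Lemmas~\ref{lem:moment} and~\ref{lem:coupling} do not use \eqref{cond:G3}. Part 1 of Proposition~\ref{prop:main} is trivial unless $X$ and $Y$ have equal $(x,v)$. In that case $h=0$, so $Z_1$ and $Z_2$ have equal $(x,v)$ at all times, and the proof applies. The segment used in part 2 already has constant $(x,v)$.

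The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} now give a unique invariant probability measure, and \eqref{ineq:convergence} for $\vrt^0_N$. This cost dominates $\vrt_N$, and it is at least $1$ on pairs with different $(x,v)$. Both assertions follow.
\end{proof}

\appendix

\section{The constant \texorpdfstring{$a_4$}{a4} must be positive}\label{sec:appendix}

Take $H=0$, $U=1+|x|^2/2$ and $G=|x|^{-1}+|x|^{-2}\sin^2(1/|x|)$. Then Assumption~\ref{cond:G} holds with $\beta=5$, $\beta_2=4$ and $a_4=0$. Start from $X_n=(e_1/(n\pi),0,0)$. The nonnegative energy $U+G+\frac12|v|^2$ is initially $O(n)$ and has drift at most $d/2$. It exceeds $n^2$ on the sphere $|x|^{-1}=(n-\frac12)\pi$. So this sphere is reached before time $t_n=n^{3/2}$ with probability $O(n^{-1/2})$, and $x(t_n)\to0$ in probability.

Suppose that Theorem~\ref{thm:main} held. For bounded Lipschitz $f$, \eqref{ineq:main} would give $P_tf(X_1)-P_tf(Y)\to0$ for every $Y$. Integrating against $\nu$, we would get $P_t(X_1,\cdot)\to\nu$ weakly. Also $\W^{t_n}_{\vrt_N}(X_n,X_1)\le Ce^{Cn-ct_n}\to0$. Hence $P_{t_n}(X_n,\cdot)\to\nu$ weakly, and $\nu$ would be carried by $\{x=0\}$, which is impossible.

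\end{document}
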